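\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\overline{\Phi}}
\newcommand{\bY}{\overline{Y}}
\newcommand{\hs}{\hat\sigma}
\newcommand{\vp}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{abstract}
Let $X_1,\dots,X_n$ be independent zero-mean random variables with $X_i\ge-1$, and let $\bP$ be the standard normal tail function. We prove that
$$\P\Big(\sum X_i\ge x\sqrt{\textstyle\sum X_i^2}+\ln\frac1{\bP(x)}\Big)\le\bP(x)\quad\text{for all $n$ and all }x\ge1 .$$
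The coefficient $x$, the additive term and the range $x\ge1$ are each best possible. A version holds for arbitrary independent zero-mean variables. It follows that the usual upper-tail $t$-test at any level up to $\bP(1)=0.158\ldots$ is asymptotically conservative for every nondegenerate zero-mean law whose negative part has finite variance, however heavy the right tail. We also obtain the optimal empirical Bernstein inequality: for observations in $[0,1]$, the normal confidence bound at level $\alpha\le1/e$ becomes valid for every $n$ when moved by $\ln(1/\alpha)/n$.
\end{abstract}

\title[Exact normal bounds without symmetry]{Exact normal tail bounds for Student's statistic without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

For random variables (r.v.'s) $X_1,\dots,X_n$, put
\begin{equation*}
\Sigma:=X_1+\dots+X_n,\qquad V:=\sqrt{X_1^2+\dots+X_n^2},\qquad S:=\Sigma/V,
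\end{equation*}
with $0/0:=0$. Student's statistic $T$ is an increasing function of the self-normalized sum $S$:
\begin{equation}\label{eq:TS}
T\ge x\iff S\ge x\sqrt{n/(n-1+x^2)}.
\end{equation}
Let $Z$ be a standard normal r.v., with density $\varphi$ and tail $\bP(x):=\P(Z\ge x)$.

Efron \cite{efron} showed that $\P(S\ge x)\le e^{-x^2/2}$ for $x\ge0$ under orthant symmetry, that is, when the joint law of the $X_i$'s is invariant under changes of signs. Building on the work of Eaton \cite{eaton}, Pinelis \cite{pin94} strengthened this to
\begin{equation}\label{eq:c}
\P(S\ge x)\le c\,\bP(x)
\end{equation}
with $c=2e^3/9$. The best constant, $c=3.178\ldots$, is due to Bentkus and Dzindzalieta \cite{BD}.

In \cite{pin06}, Pinelis removed the symmetry assumption. He paired each value of a zero-mean r.v.\ $X_i$ with a reciprocal value $\hat X_i$ of the opposite sign, in such a way that $X_i$ keeps mean zero given the set $\{X_i,\hat X_i\}$. For independent $X_i$'s he then obtained \eqref{eq:c}, with $c=5.699\ldots$, for the statistic in which $V$ is replaced by $\frac12(\sum(X_i-\hat X_i)^2)^{1/2}$. This is no longer Student's statistic. Its denominator depends on the unknown laws, and for skewed laws it may exceed $V$ by an arbitrarily large factor. Also, because of the factor $c$, the nominal level is not attained even as $n\to\infty$.

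Some information on the left tails is indispensable, by the theorem of Bahadur and Savage \cite{BS}. We shall show that it is needed only in an additive term of lower order. Let
$$L(x):=\ln\frac1{\bP(x)} .$$
Our main result is that, for independent zero-mean $X_i\ge-b$,
\begin{equation}\label{eq:intro}
\P\Big(S\ge x+L(x)\,\frac bV\Big)\le\bP(x)\qquad\forall x\ge1 .
\end{equation}
Here $S$ is the usual self-normalized sum, the factor in front of $\bP(x)$ is $1$, and the right tails are unrestricted. Neither $x$ nor $L(x)$ can be decreased, even at the expense of the other. For $0\le x<1$, no constant can serve in place of $L(x)$. By means of the reciprocal values of \cite{pin06}, inequality \eqref{eq:intro} extends to all independent zero-mean r.v.'s.

Our second result concerns observations $Y_i\in[0,1]$ with common mean $\mu$, sample mean $\bY$ and sample variance $\hs^2$. It says that
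\begin{equation}\label{eq:intro2}
\P\Big(\bY-\mu\ge x\,\frac{\hs}{\sqrt n}+\frac{L(x)}n\Big)\le\bP(x)\qquad\text{whenever }\bP(x)\le1/e .
\end{equation}
Both coefficients are again best possible. Independence may here be weakened to a condition that also covers orthant symmetry about $\mu$.

Earlier results on $S$ and $T$ without symmetry are of three kinds. Limit theorems and Berry--Esseen or Cram\'er-type bounds \cite{BG,GGM,JSW,LLSSX} compare $\P(S\ge x)$ with $\bP(x)$ when $S$ is nearly normal, which restricts both tails. Under the conditions of \eqref{eq:intro} the law of $S$ need not be close to normal; see Logan \emph{et al} \cite{logan}. Exponential inequalities \cite{FGL}, and in particular the empirical Bernstein inequalities \cite{AMS,MP}, have the shape of \eqref{eq:intro} or \eqref{eq:intro2}, but with a leading coefficient of at least $\sqrt{2L(x)}>x$. Finally, confidence bounds for a bounded mean that are valid for every $n$ and agree with the normal bound to first order were constructed in \cite{RW,AM,MR}.

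Two recent results of the third kind are essential for this paper. Vlassis and Thomas \cite{VT} proved Gaffke's conjecture \cite{gaffke} that a certain Dirichlet probability is a $p$-value for the mean of nonnegative r.v.'s; its first-order efficiency for bounded i.i.d.\ data is studied in \cite{ming}. Zhu and Duchi \cite{ZD} found another $p$-value, a ratio of integrals of polynomials. We quote both results below, and we prove that these $p$-values are at most $\bP(x)$ on the events in \eqref{eq:intro} and \eqref{eq:intro2}, respectively. So we do not claim tests more powerful than theirs. What is new is the exact comparison with Student's statistic and the normal tail, for every sample and with optimal constants, and its consequences for the $t$-test itself.

The main step is a sharp bound on the quantiles of linear combinations of exponential r.v.'s with coefficients of both signs (Lemma~\ref{lem:main}). Negative coefficients are removed by a variational argument, in the spirit of Sz\'ekely and Bakirov \cite{SB}; see also \cite{hallman}. This is where the threshold $x=1$ arises. Positive coefficients are handled by an inequality along the path of steepest descent.

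\section{Results}

\begin{theorem}\label{th:main}
Let $b>0$, and let $X_1,\dots,X_n$ be independent r.v.'s with $X_i\ge-b$ and $\E X_i\le0$ for all $i$. Then
\begin{equation*}
\P\big(\Sigma\ge xV+L(x)\,b\big)\le\bP(x)\qquad\forall x\ge1 .
\end{equation*}
\end{theorem}

\begin{theorem}\label{th:opt}
\begin{description}
\item[(i)] Let $x\ge1$ and $A,B\in\R$. The inequality $\P(\Sigma\ge AV+Bb)\le\bP(x)$ holds for all $n$ and all $X_i$'s as in Theorem~\ref{th:main} if and only if $A\ge x$ and $B\ge L(x)$. These two conditions are necessary already for i.i.d.\ $X_i$'s.
\item[(ii)] Let $0\le x<1$. There is a zero-mean law, bounded from below, such that for i.i.d.\ $X_i$'s with this law and every $B\in\R$
$$\limsup_{n\to\infty}\P(\Sigma\ge xV+B)>\bP(x)\quad\text{and}\quad\limsup_{n\to\infty}\P(T\ge x)>\bP(x).$$
\end{description}
\end{theorem}

To dispense with the lower bound, we use \cite[Theorem~2.1]{pin06}. Let $X$ be a zero-mean r.v.\ and $U$ an independent uniform r.v. That theorem provides an explicit r.v.\ $\hat X$, a function of $(X,U)$, with $X\hat X\le0$ and the following properties: the set $\{X,\hat X\}$ is a.s.\ a function of $|X-\hat X|$, and the conditional law of $X$ given $|X-\hat X|$ is the zero-mean law on this set. If $X$ is symmetric, then $\hat X=-X$.

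\begin{corollary}\label{cor:general}
Let $X_1,\dots,X_n$ be any independent zero-mean r.v.'s. Construct $\hat X_1,\dots,\hat X_n$ using independent uniform r.v.'s, and let $M:=\max_i\max(-X_i,-\hat X_i)$. Then
\begin{equation*}
\P\Big(S\ge x+L(x)\,\frac MV\Big)\le\bP(x)\qquad\forall x\ge1 .
\end{equation*}
In particular, if $\gamma\ge1$ and $|\hat X_i|\le\gamma X_i$ a.s.\ on $\{X_i>0\}$ for all $i$, then $M$ may be replaced by the observable quantity $\gamma\max_i|X_i|$.
\end{corollary}

Thus, the reciprocal values enter only through the ratio $M/V$. This is of order $n^{-1/2}$ for i.i.d.\ r.v.'s bounded from below. When $M/V$ is not small, the bounds of \cite{pin06} may be better.

Next we turn to the $t$-test with no correction at all. Write $u_+:=\max(u,0)$ and $u_-:=\max(-u,0)$.

\begin{theorem}\label{th:plain}
\begin{description}
\item[(i)] Under the conditions of Theorem~\ref{th:main}, for all $x\in\R$ and $v>0$,
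$$\P(S\ge x,\ V\ge v)\le\bP(x)+(1-x)_++2b/v .$$
\item[(ii)] Let $X,X_1,X_2,\dots$ be i.i.d., with $\E X=0$ and $\E|X|>0$. If $X\ge-b$, then for all $n$
$$\P(S\ge x)\le\bP(x)+\frac{8b}{\sqrt n\;\E|X|}\qquad\forall x\ge1 .$$
\item[(iii)] If in part {\rm(ii)} the condition $X\ge-b$ is weakened to $\E X_-^2<\infty$, then
$$\limsup_{n\to\infty}\P(T\ge x)\le\bP(x)\qquad\forall x\ge1 .$$
\end{description}
\end{theorem}

Parts (ii) and (iii) need no moment of $X_+$ beyond the first, and $T$ need not have a limit law. Together with Theorem~\ref{th:opt}(ii), they show that a heavy right tail can make the upper-tail $t$-test of level $\alpha\le\frac12$ asymptotically liberal if and only if $\alpha>\bP(1)$.

The last theorem is stated in the form used for confidence bounds. For r.v.'s $Y_1,\dots,Y_n$, let
$$\bY:=\frac1n\sum_iY_i,\qquad\hs^2:=\frac1n\sum_i(Y_i-\bY)^2,\qquad Y_{\max}:=\max_iY_i .$$

\begin{theorem}\label{th:EB}
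Let $\mu>0$, and let $Y_1,\dots,Y_n$ be nonnegative r.v.'s such that
\begin{equation}\label{eq:loo}
\E(Y_i\mid Y_j,\ j\ne i)\le\mu\quad\text{a.s., for all }i .
\end{equation}
Then
\begin{equation}\label{eq:EB}
\P\Big(\bY-\mu\ge x\,\frac{\hs}{\sqrt n}+\max\big(1,L(x)\big)\,\frac{Y_{\max}}n\Big)\le\bP(x)\qquad\forall x\ge0 .
\end{equation}
Moreover, let $\bP(x)\le1/e$ and $A,B\in\R$. The inequality
$$\P\big(\bY-\E Y_1\ge A\hs/\sqrt n+B/n\big)\le\bP(x)$$
holds for all $n$ and all i.i.d.\ $Y_i\in[0,1]$ if and only if $A\ge x$ and $B\ge L(x)$.
\end{theorem}

\begin{example}
For independent observations in $[0,1]$ with a common mean, the interval
$$\bY\pm\Big(1.96\,\frac{\hs}{\sqrt n}+\frac{3.69}n\Big)$$
has coverage at least $95\%$ for every $n$. The inequality of Maurer and Pontil \cite{MP} gives a half-width of about $2.96\,\hs/\sqrt{n-1}+10.2/(n-1)$. The one-sided $95\%$ margin given by \eqref{eq:EB} is $1.645\,\hs/\sqrt n+3/n$. This is the sum of the normal margin and the familiar ``rule of three'' for a sample with no failures.
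\end{example}

\section{Proofs}

The lemmas are stated in Subsection~\ref{ss:lem}. The results of Section~2 are deduced from them in Subsection~\ref{ss:th}, and the lemmas are proved in Subsection~\ref{ss:pf}.

\subsection{Statements of lemmata}\label{ss:lem}

Let $\xi,\xi_0,\xi_1,\dots$ be standard exponential r.v.'s, independent of each other and of $Z$. The first two lemmas are the quoted results, after a change of scale.

\begin{lemma}[Vlassis and Thomas {\cite[Theorem~1]{VT}}]\label{lem:VT}
Let
$$K(x_1,\dots,x_n):=\P(x_1\xi_1+\dots+x_n\xi_n\le b\xi_0).$$
Under the conditions of Theorem~\ref{th:main}, $\P\big(K(X_1,\dots,X_n)\le\alpha\big)\le\alpha$ for all $\alpha\ge0$.
\end{lemma}

\begin{lemma}[Zhu and Duchi {\cite[Section~4]{ZD}}]\label{lem:ZD}
For $y\in[0,\infty)^n$, let $y_j$ be a largest coordinate and $g(t):=\prod_{i\ne j}(1+t(y_i-\mu))$. Put $\Pi(y):=1$ if $y_j\le\mu$, and otherwise
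$$\Pi(y):=\int_{-1/(y_j-\mu)}^0g(t)\dd t\bigg/\int_{-1/(y_j-\mu)}^{1/\mu}g(t)\dd t .$$
For nonnegative $Y_i$'s satisfying \eqref{eq:loo}, $\P\big(\Pi(Y_1,\dots,Y_n)\le\alpha\big)\le\alpha$ for all $\alpha\in(0,1)$.
\end{lemma}

Call a triple $(b,a,\tau)\in[0,\infty)\times\R^n\times[0,\infty)$ \emph{admissible} if
$$a_i\le b\ \text{ for all }i\qquad\text{and}\qquad a_1^2+\dots+a_n^2+\tau=1 .$$
For such a triple, let
$$G:=\sum_{i=1}^na_i(\xi_i-1)+\sqrt\tau\,Z\qquad\text{and}\qquad Q:=b\xi_0+G .$$
The r.v.\ $Q$ has a log-concave density and variance $1+b^2\ge1$. Hence its density is at most $1$; see \cite[Lemma~5.5]{LV}.

\begin{lemma}\label{lem:main}
For every admissible triple and every $x\ge1$,
\begin{equation}\label{eq:Q}
\P\big(Q\ge x+L(x)\,b\big)\le\bP(x).
\end{equation}
\end{lemma}

The next two lemmas are steps toward Lemma~\ref{lem:main}.

\begin{lemma}\label{lem:root}
Let $R:=\sum_{i=0}^nc_i(\xi_i-1)+\sigma Z$, where $\sigma>0$ and all $c_i\ge0$. Then, for $w>0$,
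$$\P(R\ge w)\le\bP\big(\sqrt{2I}\big),\qquad\text{where}\quad I:=\sup_{t\ge0}\big(tw-\ln\E e^{tR}\big).$$
\end{lemma}

Bounds of this form are known for the binomial \cite{ZS} and gamma \cite{harr} laws. The contour in our proof is the classical one of saddlepoint theory; cf.\ \cite{LR}.

\begin{lemma}\label{lem:cases}
Let $(b,a,\tau)$ be admissible and $x\ge1$. Then \eqref{eq:Q} holds in each of the following cases:
\begin{description}
\item[(i)] $b\ge1/0.79$;
\item[(ii)] $b\ge1/(2x)$ and $a_i\le0$ for all $i$;
\item[(iii)] $\tau>0$ and $a_i\ge0$ for all $i$.
\end{description}
\end{lemma}

In the last two lemmas, $v\in[0,n)$ is a real number and $\Theta$ has the beta distribution with density proportional to $\theta^v(1-\theta)^{n-v-1}$ on $(0,1)$.

\begin{lemma}\label{lem:median}
One has $\P(n\Theta\ge v+\ln2)\le\frac12$.
\end{lemma}

For integer $v$ this is a known bound on the median of the binomial law \cite{hamza}. For the limit case $n=\infty$, see \cite{BP}. We need it for all real $v$.

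\begin{lemma}\label{lem:beta}
Let $s:=\sqrt{v(n-v)/n}$. Then $\P\big(n\Theta\ge v+xs+L(x)\big)\le\bP(x)$ for all $x\ge0$.
\end{lemma}

We shall use the values $1.84<L(1)<2$ and the bounds
\begin{equation}\label{eq:L}
x+\frac1{2x}\le L'(x)\le2x\quad\text{and}\quad\frac{x^2}2+1.34\le L(x)\le2x^2\qquad(x\ge1).
\end{equation}
Since $L'=\varphi/\bP$, the bounds on $L'$ follow from Sampford's inequality $L'(x)>(3x+\sqrt{x^2+8})/4$ \cite{sampford} and the standard inequality $L'(x)<x+1/x$. The bounds on $L$ follow by integration.

\subsection{Proofs of the theorems}\label{ss:th}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix a sample with $V>0$. The triple $\big(b/V,\,(-X_i/V)_{i=1}^n,\,0\big)$ is admissible. With $Q$ corresponding to this triple and the sample held fixed,
\begin{equation}\label{eq:KQ}
K(X_1,\dots,X_n)=\P(Q\ge S).
\end{equation}
If $\Sigma\ge xV+L(x)b$, then $V>0$ and $S\ge x+L(x)b/V$. Hence $K(X_1,\dots,X_n)\le\bP(x)$ by Lemma~\ref{lem:main}. Now apply Lemma~\ref{lem:VT}.
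\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:opt}]
{\bf(i)} Sufficiency is Theorem~\ref{th:main}. For necessity take $b=1$. For Rademacher $X_i$'s, $\P(\Sigma\ge AV+B)\to\bP(A)$, so that $A\ge x$.

Next, take any $c>B_+$. Let $X_i$ equal $c/n$ with probability $n/(n+c)$ and $-1$ otherwise; then $\E X_i=0$. With probability tending to $e^{-c}$, all the $X_i$'s equal $c/n$, in which case $\Sigma=c$ and $V=c/\sqrt n\to0$. Hence $e^{-c}\le\bP(x)$, that is, $c\ge L(x)$. It follows that $B\ge L(x)$.

{\bf(ii)} Let $\Gamma_k:=\xi_1+\dots+\xi_k$. The Edgeworth expansion gives
$$\P(\Gamma_k\le k-x\sqrt k)=\bP(x)+\frac{(1-x^2)\varphi(x)}{3\sqrt k}+o(k^{-1/2}).$$
So we can fix $k\ge1$ and $\la\in(0,k-x\sqrt k)$ such that a Poisson r.v.\ $N$ with mean $\la$ satisfies
$$\P(N\ge k)=\P(\Gamma_k\le\la)>\bP(x).$$
Take an integer $n_1>2\la+2$, and put $n_{j+1}:=n_j^5$ and $d_j:=n_j^{2/3}$. Let the $Y_i$'s be i.i.d., equal to $d_j$ with probability $\la/n_j$ for each $j\ge1$, and to $0$ otherwise. Their mean is finite. Let $X_i:=Y_i-\E Y_i$.

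Let $n=n_j\to\infty$. The number of $i\le n$ with $Y_i=d_j$ converges in law to $N$. Values above $d_j$ are absent with probability tending to $1$, and they contribute $o(1)$ to $n\E Y_1$. Values below $d_j$ are at most $n^{2/15}$, so that their centered sum and their Euclidean norm are $O_{\P}(n^{19/30})=o_{\P}(d_j)$. Therefore $(\Sigma,V)/d_j$ converges in law to $(N-\la,\sqrt N)$.

On $\{N\ge k\}$ one has $N-\la>x\sqrt N$. Hence, for any $x_n\to x$ and any $B$,
$$\liminf_{j\to\infty}\P(\Sigma>x_nV+B)\ge\P(N\ge k)>\bP(x).$$
In view of \eqref{eq:TS}, both claims follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
The pairs $(X_i,\hat X_i)$ are independent. So, given all the distances $|X_i-\hat X_i|$, the r.v.\ $M$ is constant, and the $X_i$'s are independent, zero-mean and at least $-M$. If $M>0$, apply Theorem~\ref{th:main} conditionally. If $M=0$, then all the $X_i$'s vanish a.s., and $S=0<x$. Finally, the condition involving $\gamma$ gives $M\le\gamma\max_i|X_i|$.
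\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:plain}]
{\bf(i)} Fix a sample with $S\ge x$ and $V\ge v$. Let $\beta:=b/V$, and let $Q$ be as in \eqref{eq:KQ}. By Lemma~\ref{lem:VT}, it suffices to show that
\begin{equation}\label{eq:add}
\P(Q\ge x)\le\bP(x)+(1-x)_++2\beta .
\end{equation}
If $x\ge1+\beta L(1)$, write $x=z+\beta L(z)$ with $z\ge1$. By Lemma~\ref{lem:main} and \eqref{eq:L},
$$\P(Q\ge x)\le\bP(z)\le\bP(x)+\beta L(z)\varphi(z)\le\bP(x)+2\beta .$$
If $x<1+\beta L(1)$, use Lemma~\ref{lem:main} at the point $1$ and the bound $1$ on the density of $Q$. This gives $\P(Q\ge x)\le\bP(1)+1+\beta L(1)-x$. Since $\bP(1)\le\bP(x)+(x-1)_+$, we again obtain \eqref{eq:add}.

{\bf(ii)} Let $m:=\E X_-=\frac12\E|X|$ and $\rho:=b/(m\sqrt n)$. As $b\ge m$, we have $\rho\ge1/\sqrt n$. By Chebyshev's inequality,
$$\P\Big(\sum(X_i)_-<nm/2\Big)\le\frac{4b}{nm}\le4\rho^2 .$$
Outside this event, $S\ge1$ implies $\sum|X_i|\ge2\sum(X_i)_-\ge nm$, and hence $V\ge m\sqrt n$. So part (i) gives $\P(S\ge x)\le\bP(x)+2\rho+4\rho^2$. This is at most $\bP(x)+4\rho$ if $\rho\le\frac12$, and for $\rho>\frac12$ there is nothing to prove.

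{\bf(iii)} Fix $\vp\in(0,1)$. Let $\eta_n:=\E(X+\vp\sqrt n)_-$ and $X_i':=\max(X_i,-\vp\sqrt n)-\eta_n$, so that $\E X_i'=0$. Define $\Sigma'$, $V'$, $S'$ accordingly. Since $\E X_-^2<\infty$, we have $\eta_n=o(n^{-1/2})$ and $n\P(X<-\vp\sqrt n)\to0$. Thus, with probability tending to $1$,
$$\Sigma'=\Sigma-n\eta_n,\qquad|V'-V|\le\sqrt n\,\eta_n,\qquad V'\ge m\sqrt n ;$$
the last inequality uses $V\ge\sum|X_i|/\sqrt n$ and the law of large numbers. On this event and for large $n$, \eqref{eq:TS} shows that $T\ge x$ implies $S'\ge x-\vp$. By part (i),
$$\limsup_{n\to\infty}\P(T\ge x)\le\bP(x-\vp)+\vp+2\vp/m .$$
Let $\vp\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:EB}]
Fix a sample in the event in \eqref{eq:EB}, numbered so that $Y_n=Y_{\max}$. By Lemma~\ref{lem:ZD}, it suffices to show that $\Pi:=\Pi(Y_1,\dots,Y_n)\le\bP(x)$. With $\ell:=\max(1,L(x))$, the event reads
\begin{equation}\label{eq:event}
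\sum_{i<n}Y_i-n\mu\ge x\sqrt n\,\hs+(\ell-1)Y_n .
\end{equation}
In particular, $\sum_{i<n}Y_i\ge n\mu>0$ and $n\ge2$. Define $h$, $k$, $v$ by
$$kh=\sum_{i<n}Y_i,\qquad kh^2=\sum_{i<n}Y_i^2,\qquad v:=n-1-k .$$
Then $0<k\le n-1$ and
\begin{equation}\label{eq:h}
\mu<\frac1{n-1}\sum_{i<n}Y_i\le h\le Y_n .
\end{equation}

\emph{Step 1: reduction to a beta law.} We use the classical comparison with a two-point measure. Let $-1/(Y_n-\mu)<t<1/\mu$, and let $f(y):=\ln(1+t(y-\mu))$ on $[0,Y_n]$. Let $P$ be the polynomial of degree at most $2$ with $P(0)=f(0)$, $P(h)=f(h)$ and $P'(h)=f'(h)$. Then $f(y)-P(y)=\frac16f'''(\tilde y)\,y(y-h)^2$ for some $\tilde y\in[0,Y_n]$, and $f'''$ has the sign of $t$. Also, $\sum_{i<n}P(Y_i)=kf(h)+vf(0)$, by the choice of $h$ and $k$. So the function $g$ of Lemma~\ref{lem:ZD} satisfies $g\ge g_*$ for $t>0$ and $g\le g_*$ for $t<0$, where
$$g_*(t):=(1+t(h-\mu))^k(1-t\mu)^v .$$
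Since $h\le Y_n$, it follows that
$$\Pi\le\int_{-1/(h-\mu)}^0g_*(t)\dd t\bigg/\int_{-1/(h-\mu)}^{1/\mu}g_*(t)\dd t=\P(\Theta\ge1-\mu/h).$$
The equality comes from the substitution $\theta=(1-t\mu)(1-\mu/h)$.

\emph{Step 2.} The sample $Y_1,\dots,Y_{n-1},h$ has sum $(k+1)h$ and sum of squares $(k+1)h^2$. Its centered sum of squares is therefore $h^2s^2$, with $s$ as in Lemma~\ref{lem:beta}. By \eqref{eq:h}, raising the last entry from $h$ to $Y_n$ does not decrease the centered sum of squares. So $\sqrt n\,\hs\ge hs$, and \eqref{eq:event} yields $kh-n\mu\ge xhs+(\ell-1)h$. Equivalently,
$$n(1-\mu/h)\ge v+xs+\ell .$$
Lemma~\ref{lem:beta} now gives $\Pi\le\bP(x)$, which proves \eqref{eq:EB}.

\emph{Step 3: optimality.} Sufficiency of $A\ge x$ and $B\ge L(x)$ follows from \eqref{eq:EB}, the case $\E Y_1=0$ being trivial. The condition $A\ge x$ is necessary by the central limit theorem. Finally, let $c>B_+$, and take Bernoulli $Y_i$'s with mean $1-c/n$. With probability tending to $e^{-c}$ they all equal $1$, and then $\hs=0$ and $\bY-\E Y_1=c/n$. Hence $c\ge L(x)$, and so $B\ge L(x)$.
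\end{proof}

\subsection{Proofs of the lemmata}\label{ss:pf}

For $t<1$, let
\begin{equation}\label{eq:psi}
\psi(t):=\ln\E e^{t(\xi-1)}=-t-\ln(1-t)=t^2\int_0^1\frac{r\dd r}{1-rt}.
\end{equation}
Thus $\psi(t)/t^2$ is increasing, with the value $\frac12$ at $t=0$.

\begin{proof}[Proof of Lemma~\ref{lem:root}]
Let $t_1:=1/\max_ic_i\in(0,\infty]$. The functions
$$\kappa(\zeta):=\frac{\sigma^2\zeta^2}2+\sum_i\psi(c_i\zeta)\qquad\text{and}\qquad H(\zeta):=w\zeta-\kappa(\zeta)$$
are analytic in $\mathbb C\setminus[t_1,\infty)$. There is a unique $t\in(0,t_1)$ with $\kappa'(t)=w$, and $I=H(t)>0$. By the inversion formula,
\begin{equation}\label{eq:inv}
\P(R\ge w)=\frac1{2\pi\mathrm i}\int_{t-\mathrm i\infty}^{t+\mathrm i\infty}e^{-H(\zeta)}\,\frac{\dd\zeta}\zeta .
\end{equation}

\emph{Step 1: the contour.} For $\zeta=r+\mathrm i\eta$ with $\eta>0$,
\begin{gather*}
\frac{\Im H(\zeta)}\eta=w-\sigma^2r+\sum_i\Big(c_i-\frac{|\arg(1-c_i\zeta)|}\eta\Big),\\
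\Im H'(\zeta)=-\eta\Big(\sigma^2+\sum_i\frac{c_i^2}{|1-c_i\zeta|^2}\Big)<0 .
\end{gather*}
So $\Im H$ strictly decreases in $r$. It is positive at $r=0$ and negative for $r>(w+\sum c_i)/\sigma^2$. Its zero $r(\eta)$ is therefore unique, positive and bounded. By the implicit function theorem, applied to $\Im H/\eta$, the function $r(\eta)$ is smooth up to $\eta=0$, with $r(0)=t$.

Along the curve $\zeta=r(\eta)+\mathrm i\eta$, the function $H$ is real, has a nonzero derivative for $\eta>0$, and tends to $+\infty$. Hence it increases from $I$ to $\infty$. Move the line in \eqref{eq:inv} to this curve and its mirror image; the factor $e^{\sigma^2\zeta^2/2}$ justifies this. With $\theta:=\arg\zeta\in[0,\pi/2)$, an integration by parts gives
\begin{equation}\label{eq:polar}
\P(R\ge w)=\frac1\pi\int e^{-H}\dd\theta=\frac1\pi\int_I^\infty\theta\,e^{-H}\dd H .
\end{equation}
The same computation applies to $\P(Z\ge\sqrt{2I})$. There the curve is $\sqrt{2I}+\mathrm i\eta$, and $H\cos^2\theta=I$ on it. So \eqref{eq:polar} equals $\bP(\sqrt{2I})$ when $\theta$ is replaced by $\arccos\sqrt{I/H}$. It thus suffices to show that on our curve
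\begin{equation}\label{eq:angle}
H(\zeta)\cos^2\theta\ge I .
\end{equation}

\emph{Step 2: proof of \eqref{eq:angle}.} Fix $\zeta$ on the curve, with $\eta>0$. For a function $f$, let $\ell_f$ be the affine function with real coefficients such that $\ell_f(\zeta)=f(\zeta)$. Define the real-linear functional
$$\Lambda f:=\ell_f(t)-\ell_f(0)\sin^2\theta .$$
Its value on the identity function is $t$. Since $H(\zeta)$ is real, $\ell_H$ is constant, and $\Lambda H=H(\zeta)\cos^2\theta$.

For $0\le c\le\max_ic_i$, let $f_c(z):=z^2/(1-cz)$. The function $\ell_{f_c}$ interpolates $f_c$ at $\zeta$ and $\bar\zeta$. Computing the second divided difference, we get, for real $z<t_1$,
$$f_c(z)-\ell_{f_c}(z)=\frac{|z-\zeta|^2}{(1-cz)\,|1-c\zeta|^2}.$$
Use this at $z=t$ and $z=0$. As $f_c(0)=0$ and $|\zeta|\sin\theta=\eta$,
$$f_c(t)-\Lambda f_c=\frac1{|1-c\zeta|^2}\Big(\frac{|t-\zeta|^2}{1-ct}-\eta^2\Big)\ge0,$$
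because $|t-\zeta|\ge\eta$ and $0<1-ct\le1$. Finally,
$$\kappa=\frac{\sigma^2}2f_0+\sum_i\int_0^{c_i}cf_c\dd c .$$
Hence $\Lambda\kappa\le\kappa(t)$, and $\Lambda H\ge wt-\kappa(t)=I$. This is \eqref{eq:angle}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cases}]
If $b=0$, then only case (iii) can occur, and then $Q=Z$. So let $b>0$, and put $u:=1/b$ and $L:=L(x)$. Since $\P(\xi_0\ge r)\le e^{-r}$ for all real $r$,
\begin{equation}\label{eq:chern}
\P(Q\ge x+Lb)\le\bP(x)\,e^{-ux}\,\E e^{uG}.
\end{equation}

{\bf(i)} Here $u\le0.79$. As $a_i\le1$ for all $i$, \eqref{eq:psi} gives $\ln\E e^{uG}\le\psi(u)$. The function $\psi$ is convex, $\psi(0)=0$ and $\psi(0.79)<0.78$. So $\psi(u)\le u\le ux$, and \eqref{eq:chern} yields \eqref{eq:Q}.

{\bf(ii)} Here \eqref{eq:psi} gives $\ln\E e^{uG}\le u^2/2\le ux$, and \eqref{eq:chern} again yields \eqref{eq:Q}.

{\bf(iii)} By (i), we may assume that $u\ge0.79$. Apply Lemma~\ref{lem:root} to $R:=uQ-1$ and $w:=ux+L-1>0$. The coefficients of the $\xi_i$'s in $R$ lie in $[0,1]$, and the variance of $R$ is $k:=1+u^2$. Hence $\ln\E e^{tR}\le k\psi(t)$ for $0\le t<1$, and
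$$I\ge J:=\sup_{0\le t<1}\big(tw-k\psi(t)\big)=w-k\ln(1+w/k).$$
It remains to show that $J\ge x^2/2$.

First let $x=1$, so that $w\ge u+0.84$. If $0.79\le u\le1$, the choice $t=\frac12$ gives
$$J\ge\tfrac12(u+0.84)-0.1932\,(1+u^2).$$
The right-hand side is concave in $u$, and it exceeds $0.501$ at $u=0.79$ and at $u=1$. If $u\ge1$, then Jensen's inequality in \eqref{eq:psi} gives
$$J=k\psi(-w/k)\ge\frac{w^2}{2k+4w/3}\ge\frac12,$$
because $w(w-\frac23)\ge(u+0.84)(u+0.17)\ge u^2+1$.

Now let $x\ge1$ vary, with $u$ fixed. Then $\partial J/\partial x=(u+L')w/(k+w)$, which is at least $x$ if and only if $(u+L'-x)w\ge kx$. By \eqref{eq:L},
$$(u+L'-x)w\ge\Big(u+\frac1{2x}\Big)\Big(ux+\frac{x^2}2+0.34\Big)\ge u^2x+u\Big(\frac{x^2}2+0.84\Big).$$
The last term is at least $0.79\cdot2\sqrt{0.42}\,x>x$. Thus $\partial J/\partial x\ge x$, and $J\ge x^2/2$ for all $x\ge1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
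Fix $n$. Write $L:=L(x)$ and $F(b,a,\tau):=\P(Q\ge x+Lb)$. Since $Q$ has no atoms, $F$ is continuous in $x$ and in the admissible triple. So we may assume that $x>1$. By continuity and Lemma~\ref{lem:cases}(i), it suffices to prove, for all small $\vp>0$, that $F\le\bP(x)$ on the compact set of admissible triples with $b\le2$ and $\tau\ge\vp$. Take $\vp\in(0,1)$ so small that
\begin{equation}\label{eq:eps}
4\vp<x^2-1\qquad\text{and}\qquad\P\Big(\sqrt\vp\,Z\ge\sqrt{(1-\vp)/n}\;\xi\Big)\le\bP(x).
\end{equation}
Let $(b,a,\tau)$ maximize $F$ on that set, and suppose that the maximum exceeds $\bP(x)$. By parts (i) and (iii) of Lemma~\ref{lem:cases}, $b<2$ and $a_j<0$ for some $j$. Let $y:=x+Lb$.

\emph{Step 1: identities.} Let $p$ be the density of $Q$. As $\tau>0$, it is positive and real-analytic, and all its derivatives vanish at $\pm\infty$. For real $c$, let $p_c$ be the density of $Q+c\xi$, and put
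\begin{equation*}
m(c):=-p_c'(y)=\E\big[-p'(y-c\xi)\big].
\end{equation*}
Taking Fourier transforms, one checks that
\begin{gather}
p_c+c\,p_c'=p,\label{eq:ode}\\
(z-b)\,p(z)=-b^2p_b'(z)-\sum_ia_i^2p_{a_i}'(z)-\tau p'(z)\qquad\forall z\in\R.\label{eq:stein}
\end{gather}
The size-biased version of $\xi_i$ has the law of $\xi_i+\xi$. Hence $\partial F/\partial a_i=p_{a_i}(y)-p(y)$ and $\partial F/\partial b=p_b(y)-Lp(y)$. With \eqref{eq:ode} and the heat equation, this gives
\begin{equation*}
\frac{\partial F}{\partial a_i}=a_i\,m(a_i),\qquad\frac{\partial F}{\partial\tau}=\frac{m(0)}2,\qquad\frac{\partial F}{\partial b}=b\,m(b)-(L-1)\,p(y).
\end{equation*}

\emph{Step 2: conditions at the maximum.} Let $\la:=m(a_j)$. We vary the other parameters, and adjust $a_j$ so as to keep $\sum a_i^2+\tau=1$. A negative $a_i$ can be moved in both directions, and a positive $a_i$ can be decreased. The parameter $\tau$ can be increased, and it can also be decreased if $\tau>\vp$. Therefore
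\begin{gather}
m(a_i)=\la\ \text{ if }a_i<0,\qquad m(a_i)\ge\la\ \text{ if }a_i>0,\label{eq:k1}\\
m(0)\le\la,\quad\text{with equality if }\tau>\vp .\label{eq:k2}
\end{gather}
We may also multiply $b$ and all the positive $a_i$'s by a common factor close to $1$. This gives
\begin{equation}\label{eq:k3}
b^2m(b)-b(L-1)\,p(y)+\sum_{i\colon a_i>0}a_i^2\big(m(a_i)-\la\big)=0 .
\end{equation}
Substituting \eqref{eq:k1} and \eqref{eq:k3} into \eqref{eq:stein} at $z=y$, we get $x\,p(y)=(1-\tau)\la+\tau m(0)$. By \eqref{eq:k2},
\begin{equation}\label{eq:sand}
m(0)\le x\,p(y)\le\la .
\end{equation}

\emph{Step 3: the shape of $p$.} Convolution with the law of $c\xi$, $c\ne0$, does not increase the number of sign changes of a bounded continuous function $f$. (This is the classical variation-diminishing property. If $\tilde f$ is the convolution, then $e^{z/c}\tilde f(z)$ has derivative $e^{z/c}f(z)/c$ and vanishes at one end of $\R$, so that the mean value theorem applies.) The second derivative of a normal density has two sign changes. So $p''$ has at most two. It has exactly two, since $p'$ takes both signs and vanishes at $\pm\infty$.

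Thus there are $z_1<z_2$ such that $-p'$ is negative and strictly decreasing on $(-\infty,z_1]$, strictly increasing on $[z_1,z_2]$, and strictly decreasing on $[z_2,\infty)$.

The number $\la=m(a_j)$ is an average of $-p'$ over $(y,\infty)$, and $\la\ge-p'(y)$ by \eqref{eq:k2}. Hence
\begin{equation}\label{eq:z2}
y<z_2 .
\end{equation}
Consequently, $-p'(z)<\max(m(0),0)$ for all $z<y$. For $c>0$, the number $m(c)$ is an average of $-p'$ over $(-\infty,y)$. So, by \eqref{eq:sand},
\begin{equation}\label{eq:pos}
m(c)<x\,p(y)\le\la\qquad\forall c>0 .
\end{equation}
Comparing this with \eqref{eq:k1}, we see that $a_i\le0$ for all $i$.

If $b>0$, then \eqref{eq:k3} and \eqref{eq:pos} give $(L-1)p(y)=b\,m(b)<bx\,p(y)$. Thus $b>(L-1)/x>1/(2x)$, and Lemma~\ref{lem:cases}(ii) gives a contradiction. Therefore $b=0$ and $y=x$.

\emph{Step 4: the case $b=0$.} Let $A:=\sum|a_i|$. Differentiate \eqref{eq:stein} at $z=x$, and note that $c\,p_c''(x)=m(c)-m(0)$ by \eqref{eq:ode}. With \eqref{eq:k1}, this gives
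$$p(x)-x\,m(0)=A\big(\la-m(0)\big)-\tau p''(x).$$
Since $\la\ge x\,p(x)$, it follows that
\begin{equation}\label{eq:key}
\tau p''(x)\ge(x^2-1)\,p(x)+(A-x)\big(\la-m(0)\big).
\end{equation}
There are three subcases.

Suppose that $\tau>\vp$. Then $-p'(x)=m(0)=\la>0$. By \eqref{eq:z2}, $z_1<x<z_2$, so that $p''(x)\le0$. This contradicts \eqref{eq:key}.

Suppose that $\tau=\vp$ and $A\ge x$. Then \eqref{eq:key} and \eqref{eq:eps} give $p''(x)>4p(x)>0$. By \eqref{eq:z2}, $x<z_1$, so that $p'(x)>0$. By log-concavity,
$$\frac{p''(x)}{p(x)}\le\Big(\frac{p'(x)}{p(x)}\Big)^2\qquad\text{and}\qquad\frac{p'(x)}{p(x)}\le\frac{p(x)}{\P(Q<x)}.$$
The last ratio is at most $2$, since $p\le1$ and, by Cantelli's inequality, $\P(Q<x)\ge\frac12$. So $p''(x)\le4p(x)$, a contradiction.

Suppose, finally, that $\tau=\vp$ and $A<x$. Since $Q=A-\sum|a_i|\xi_i+\sqrt\vp\,Z$,
$$\P(Q\ge x)\le\P\Big(\sqrt\vp\,Z\ge\sum|a_i|\xi_i\Big).$$
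As $\max_i|a_i|\ge\sqrt{(1-\vp)/n}$, this is at most $\bP(x)$ by \eqref{eq:eps}. This last contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:median}]
Let $c:=\ln2$ and $q:=(v+c)/n$. We may assume that $q<1$. Put
$$D(\theta):=q\ln\frac q\theta+(1-q)\ln\frac{1-q}{1-\theta},\qquad\text{so that}\quad D'(\theta)=\frac{\theta-q}{\theta(1-\theta)} .$$
For real $N\ge c/q$, let $\Theta_N$ have density proportional to $e^{-ND(\theta)}\theta^{-c}(1-\theta)^{c-1}$. Then $n\ge c/q$, and $\Theta_n$ has the law of $\Theta$.

For $t>0$, let $\theta_-(t)<q<\theta_+(t)$ be the two roots of $D(\theta)=t$. The difference $\P(\Theta_N>q)-\P(\Theta_N<q)$ is a positive multiple of
$$\Delta(N):=\int_0^\infty e^{-Nt}\big(e^{-g_+(t)}-e^{-g_-(t)}\big)\dd t,\qquad g_\pm:=\ln\frac{|\theta_\pm-q|}{\theta_\pm^{1-c}(1-\theta_\pm)^c}.$$
For $N=c/q$, the density of $\Theta_N$ is $N(1-\theta)^{N-1}$, so that $\P(\Theta_N>q)=(1-q)^{c/q}\le\frac12$. Thus $\Delta(c/q)\le0$.

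We claim that there is $t_0\in(0,\infty]$ such that $g_+\ge g_-$ on $(0,t_0)$ and $g_+\le g_-$ on $(t_0,\infty)$. This will give $\Delta(n)\le0$, as required. Indeed, that is obvious if $t_0=\infty$, and otherwise $e^{Nt_0}\Delta(N)$ is nonincreasing in $N$.

To prove the claim, let $r:=q(1-q)$ and $u_\pm:=1/(\theta_\pm-q)$. Since $\theta_\pm'=\theta_\pm(1-\theta_\pm)u_\pm$, direct differentiation gives
$$g_\pm'=ru_\pm^2+(c-q)u_\pm\qquad\text{and}\qquad u_\pm'=-ru_\pm^3-(1-2q)u_\pm^2+u_\pm .$$
Put $\sigma:=u_++u_-$ and $\omega:=-u_+u_-$. The function $\omega$ is positive and strictly decreasing. We have
\begin{gather*}
(g_+-g_-)'=(u_+-u_-)\,\beta,\qquad\text{where}\quad\beta:=r\sigma+c-q,\\
\sigma'=-\omega\big(3r\sigma+2(1-2q)\big)-r\sigma^3-(1-2q)\sigma^2+\sigma .
\end{gather*}
As $t\downarrow0$, Taylor's expansion of $D$ gives $u_\pm=\pm(2rt)^{-1/2}-(1-2q)/(3r)+o(1)$. Hence $g_+-g_-\to0$ and $\beta\to(3c+q-2)/3$, which is positive because $\ln2>\frac23$.

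At every zero of $\beta$ one has $\sigma=(q-c)/r$, and so $\sigma'=(3c+q-2)\,\omega+C$, where $C$ depends only on $q$. At the first zero of $\beta$, if there is one, $\sigma'\le0$. Since $\omega$ strictly decreases, $\sigma'<0$ at all later zeros. So, once $\beta$ is negative, it stays negative. Thus $g_+-g_-$ starts from $0$, is first nondecreasing, and then possibly decreasing. The claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:beta}]
If $v=0$, the probability equals $(1-L(x)/n)_+^n\le\bP(x)$. Let $v>0$ and $a:=v/n$, so that $s^2=na(1-a)$. Put
$$\Psi(y):=\P(n\Theta\ge y)\qquad\text{and}\qquad y(x):=v+xs+L(x).$$
We must show that $-\ln\Psi(y(x))\ge L(x)$ as long as $y(x)<n$. At $x=0$ this is Lemma~\ref{lem:median}. Comparing the derivatives in $x$, we see that it suffices to prove
\begin{equation}\label{eq:haz}
\frac{\Psi(y)}{-\Psi'(y)}\le1+\frac s{L'(x)}\qquad\text{for }y=y(x)<n .
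\end{equation}

Let $q:=y/n\in(a,1)$. For $\theta\in[q,1)$, define
$$t(\theta):=\ln\frac{q^v(1-q)^{n-v}}{\theta^v(1-\theta)^{n-v}}\qquad\text{and}\qquad z(\theta):=\frac{s\,(\theta-a)}{a\,(1-\theta)} .$$
Then $t'(\theta)=n(\theta-a)/(\theta(1-\theta))$, and $t$ increases from $0$ to $\infty$. Taking $t$ as the variable of integration, we obtain
$$\frac{\Psi(y)}{-\Psi'(y)}=\int_0^\infty\frac{(1-q)\theta}{\theta-a}\,e^{-t}\dd t\le\int_0^\infty\frac{(1-a)\theta}{\theta-a}\,e^{-t}\dd t=1+s\int_0^\infty\frac{e^{-t}}z\dd t .$$
Now $z(q)\ge s(q-a)/(a(1-a))=(y-v)/s\ge x$. Also, since $\theta>a$,
$$z(\theta)\,z'(\theta)=\frac{n(1-a)^2(\theta-a)}{a(1-\theta)^3}\ge t'(\theta).$$
Hence $z^2\ge x^2+2t$, and
$$\int_0^\infty\frac{e^{-t}}z\dd t\le\int_0^\infty\frac{e^{-t}\dd t}{\sqrt{x^2+2t}}=\frac{\bP(x)}{\varphi(x)}=\frac1{L'(x)} .$$
This proves \eqref{eq:haz}.
\end{proof}

\end{document}
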